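\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\MMS}{\operatorname{MMS}}

\title[A short proof of the rainbow partition theorem]{A short elementary proof of the rainbow partition theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anholcer, Bartkowiak, Bosek, Grytczuk, Lonc, and Rz\k{a}\.zewski recently proved that, given $k$ partitions of a tree into at most $k$ connected parts each, one can divide the tree into $k$ connected or empty pieces so that the $i$th piece lies in a part of the $i$th partition. It follows that chores on a tree always have a connected maximin share allocation. Their proof depends on the colourful KKM theorem. We prove the same theorem by a single induction, which takes less than a page and uses no topology. The pieces are handed out one at a time. The induction works because, while two parts remain unassigned, the tree can be cut between them, and each side then has room for one more recipient.
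\end{abstract}
\maketitle

\section{Introduction}

Suppose that $n$ agents must share indivisible items placed at the vertices of a tree $T$, and that each agent's bundle has to be connected. When the items are goods, Bouveret, Cechl\'arov\'a, Elkind, Igarashi, and Peters~\cite{BCEIP} showed that all agents can receive the connected version of Budish's maximin share~\cite{Budish}. When the items are chores and agent $i$ has cost function $\kappa_i$, this share is
\begin{equation}\label{eq:mms}
 \MMS_i(T,n)=\min_{\mathcal P}\,\max_{P\in\mathcal P}\,\kappa_i(P),
\end{equation}
the minimum being over all partitions of $V(T)$ into at most $n$ connected sets. Xiao, Qiu, and Huang~\cite{XQH} asked whether the chores can always be divided so that no agent pays more than its share.

Anholcer, Bartkowiak, Bosek, Grytczuk, Lonc, and Rz\k{a}\.zewski~\cite{ABBGLR} obtained a positive answer from their \emph{rainbow partition theorem}, which had been conjectured by Lonc. Their argument is topological. This note gives an elementary one, which assumes nothing beyond the fact that deleting $q-1$ edges from a tree leaves $q$ components.

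\subsection{Main results}

Trees are finite. We call a vertex set $X$ \emph{connected} if $X\ne\varnothing$ and the induced subgraph $T[X]$ is connected. A \emph{connected partition} of $T$ is a partition of $V(T)$ all of whose parts are connected. The next three statements are due to Anholcer et al.~\cite[Theorems~1.1--1.3]{ABBGLR}; our contribution is the proof.

\begin{theorem}[Rainbow partition theorem]\label{thm:main}
Let $k\ge1$, and let $\mathcal P_1,\ldots,\mathcal P_k$ be connected partitions of a tree $T$, each with at most $k$ parts. Then $V(T)$ is the union of pairwise disjoint sets $B_1,\ldots,B_k$, where each $B_i$ is either empty or a connected subset of a part of $\mathcal P_i$. When $|V(T)|\ge k$, one may require that no $B_i$ is empty.
\end{theorem}

As in~\cite{ABBGLR}, we work with edge colours. Each \emph{colour} $c$ occurs on some set $E_c\subseteq E(T)$; an edge may have several colours or none. A vertex set $X$ is \emph{$c$-free} if no edge of $T[X]$ has colour $c$.

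\begin{theorem}[Edge-colour form]\label{thm:colour}
Let $k\ge1$, and suppose that each of the colours $1,\ldots,k$ occurs on at most $k-1$ edges of a tree $T$. Then $V(T)$ is the union of pairwise disjoint sets $B_1,\ldots,B_k$, where each $B_i$ is either empty or connected and $i$-free. When $|V(T)|\ge k$, one may require that no $B_i$ is empty. Consequently, $V(T)$ can be covered by taking one component from each forest $T-E_i$.
\end{theorem}

A cost function $\kappa\colon2^{V(T)}\to\mathbb R_{\ge0}$ is \emph{monotone} if it vanishes on the empty set and does not decrease when vertices are added.

\begin{corollary}[Chores on trees]\label{cor:mms}
For any $n\ge1$ agents with monotone costs $\kappa_1,\ldots,\kappa_n$, the vertices of a tree $T$ can be divided into connected or empty bundles $B_1,\ldots,B_n$ with $\kappa_i(B_i)\le\MMS_i(T,n)$ for all $i$. When $|V(T)|\ge n$, one may require that no bundle is empty.
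\end{corollary}

Our only tool is a lemma on partial solutions. A \emph{$k$-placement} of a set $S$ of colours in $T$ is a connected partition of $T$ into exactly $k$ parts, together with an assignment of distinct parts to the colours of $S$ in which every colour $c\in S$ holds a $c$-free part. The other $k-|S|$ parts are \emph{vacant}.

\begin{lemma}[Insertion]\label{lem:insert}
Let $S$ be a set of at most $k$ colours, each occurring on at most $k-1$ edges of a tree $T$, and let $c\in S$. Given a $k$-placement of $S\setminus\{c\}$ in $T$, there is a $k$-placement of $S$ in $T$ each of whose vacant parts is a vacant part of the given placement.
\end{lemma}

By counting, exactly one vacant part is used up. The other vacant parts survive unchanged, whereas the rest of the tree may be cut and assigned afresh.

\subsection{Proof strategy}

If at least two parts are vacant, we cut the tree between two of them. Every colour satisfies the hypothesis of the lemma on at least one side, which we call its home. The unplaced colour is inserted into its home by induction. It either uses up a vacant part, and we are done, or it displaces a colour whose home is the other side. That colour then goes home in its turn. The process ends because each displacement lowers the number of colours placed away from home.

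If only one part is vacant, then no part has to survive and we may start again. We cut the tree into $k$ parts that are all $c$-free, insert the other colours as above, and give $c$ the part that is left.

\subsection{Related work}

The proof in~\cite{ABBGLR} first normalises the colouring and passes to a quotient tree, on which the colours define orientations. It then splits this tree, and the set of colours, into independent subproblems. The splitting is found by applying Gale's colourful KKM theorem~\cite{Gale} to a simplex of edge weights, with a labelling based on leaf elimination and a limit argument. We need none of these steps, because our two subproblems are allowed to pass colours to each other. In particular, the theorem on oriented trees~\cite[Theorem~1.4]{ABBGLR} is neither used nor reproved here.

We do keep three ideas from~\cite{ABBGLR}: the edge-colour form, induction on subtrees composed of parts of one colour's partition, and the count showing that every colour has few edges on one side of a cut. Letting one agent divide and the others choose is the lone-divider method of Steinhaus and Kuhn~\cite{Kuhn}. Xiao, Qiu, and Huang~\cite{XQH}, who settled the chores problem for spiders and for trees of radius at most two, also start from one agent's partition in the latter case. Sending each agent to one side of a cut and recursing is familiar from the cake-cutting protocol of Even and Paz~\cite{EvenPaz}. Adding participants one by one and following a chain of displacements is the pattern of augmenting paths for matchings, and of Milchtaich's construction of equilibria in congestion games~\cite{Milchtaich}. What we add is the inductive statement of Lemma~\ref{lem:insert} and the choice of a cut between two vacant parts.

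\subsection{Organization}

Section~\ref{sec:prelim} records what we need about trees. Section~\ref{sec:deduce} deduces the two theorems and the corollary from Lemma~\ref{lem:insert}, and Section~\ref{sec:insert} proves the lemma. Section~\ref{sec:open} closes with an algorithmic question.

\section{Preliminaries}\label{sec:prelim}

If $q-1$ edges are deleted from a tree $T$, the components form a connected partition with $q$ parts, and the deleted edges are exactly the edges that join different parts. Conversely, every connected partition with $q$ parts arises in this way: its parts induce trees with $|V(T)|-q$ edges in total, which leaves $q-1$ edges between parts. We use the following consequence.

\begin{lemma}\label{lem:divide}
If a tree $T$ has at least $k$ vertices and a colour $c$ occurs on at most $k-1$ of its edges, then $T$ has a connected partition into exactly $k$ parts, all of them $c$-free.
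\end{lemma}

\begin{proof}
The tree has at least $k-1$ edges. Delete exactly $k-1$ of them, including all those of colour $c$.
\end{proof}

\section{From insertion to rainbow partitions}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
If $|V(T)|<k$, give the vertices to distinct colours as singletons and leave the other sets empty. Otherwise, deleting any $k-1$ edges gives a $k$-placement of the empty set of colours. Applying Lemma~\ref{lem:insert} $k$ times, we reach a $k$-placement of $\{1,\ldots,k\}$; let $B_i$ be the part held by colour $i$. The covering statement holds because each nonempty $B_i$, being connected and $i$-free, lies in one component of $T-E_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_i$ consist of the edges that join different parts of $\mathcal P_i$. By Section~\ref{sec:prelim}, we have $|E_i|\le k-1$, and the components of $T-E_i$ are the parts of $\mathcal P_i$. Thus every connected $i$-free set lies in a part of $\mathcal P_i$, and Theorem~\ref{thm:colour} provides the sets $B_i$.
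\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mms}]
Apply Theorem~\ref{thm:main}, with $k=n$, to partitions $\mathcal P_i$ that attain the minima in~\eqref{eq:mms}. Each $B_i$ is a subset of some $P\in\mathcal P_i$, so $\kappa_i(B_i)\le\kappa_i(P)\le\MMS_i(T,n)$.
\end{proof}

\section{Inserting a colour}\label{sec:insert}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
We use strong induction on $k$, for all trees and colour sets at once. Case~1 uses the lemma for smaller values of $k$, and Case~2 uses only Case~1. For $k=1$ only Case~2 occurs, and it then makes no use of Case~1.

\medskip
\noindent\emph{Case 1: $|S|<k$.}
Let $\mathcal V$ be the set of vacant parts of the given placement, so that $|\mathcal V|=k-|S|+1\ge2$. On a path from one vacant part to another, choose an edge $e$ that joins two different parts, and let $T_1,T_2$ be the two trees of $T-e$. Every part lies in $T_1$ or in $T_2$, and \emph{each $T_j$ contains a member of $\mathcal V$}. Let $k_j$ be the number of parts in $T_j$. Then $k_1+k_2=k$ and $1\le k_j<k$.

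Every colour of $S$ occurs on at most $k_j-1$ edges of $T_j$ for some $j\in\{1,2\}$, since otherwise it would occur on at least $k_1+k_2=k$ edges of $T$. For each colour of $S$, fix one such $T_j$ as its \emph{home}.

Consider all $k$-placements in $T$ of the sets $S\setminus\{d\}$, for $d\in S$, that have $k_1$ parts in $T_1$, have $k_2$ parts in $T_2$, and have $\mathcal V$ as their set of vacant parts. Call them \emph{candidates}; the given placement is one. In a candidate, a placed colour is a \emph{resident} if its part lies in its home, and a \emph{guest} otherwise. Choose a candidate with as few guests as possible, and let $d$ be the colour it omits. By symmetry, assume that the home of $d$ is $T_1$.

Let $R$ be the set of residents in $T_1$, and let $\mathcal W$ be the set of parts in $T_1$ that are vacant or held by guests. Disregarding the guests, we have a $k_1$-placement of $R$ in $T_1$ whose set of vacant parts is $\mathcal W$. Since $T_1$ contains a member of $\mathcal V$, we have $|R\cup\{d\}|\le k_1$. Every colour of $R\cup\{d\}$ has home $T_1$, and so occurs on at most $k_1-1$ of its edges. The induction hypothesis therefore gives a $k_1$-placement of $R\cup\{d\}$ in $T_1$ whose set of vacant parts is $\mathcal W\setminus\{X\}$ for some $X\in\mathcal W$.

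Use this placement in $T_1$, let every guest in $T_1$ keep its old part unless that part is $X$, and change nothing in $T_2$. If $X$ was held by a guest $g$, the result is a candidate omitting $g$. It has one guest fewer, since the colours of $R\cup\{d\}$ are residents and no other placed colour has moved. This contradicts our choice. Hence $X\in\mathcal V$, and the result is a $k$-placement of $S$ whose set of vacant parts is $\mathcal V\setminus\{X\}$, as required.

\medskip
\noindent\emph{Case 2: $|S|=k$.}
A $k$-placement of $S$ has no vacant parts, so any such placement will do. The given placement shows that $|V(T)|\ge k$. By Lemma~\ref{lem:divide}, there is a connected partition $\mathcal P$ of $T$ into $k$ parts that are all $c$-free. Regard $\mathcal P$ as a $k$-placement of the empty set, and insert the $k-1$ colours of $S\setminus\{c\}$ one after another. Each insertion involves fewer than $k$ colours, so Case~1 applies. The one part that is vacant at the end was vacant throughout. It is therefore a member of $\mathcal P$, and we assign it to $c$.
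\end{proof}

The following example shows both a displacement and a change of the partition.

\begin{example}
Let $k=4$, and let the edges of the path $v_0v_1\cdots v_8$ have the colours $1,2,4,2,1,2,3,1$, in this order. Deleting the edges of colour $1$ gives the parts
\[
 X_1=\{v_0\},\qquad X_2=\{v_1,v_2,v_3,v_4\},\qquad X_3=\{v_5,v_6,v_7\},\qquad X_4=\{v_8\}.
\]
Suppose that colour $2$ holds $X_1$, colour $3$ holds $X_4$, and colour $4$ is to be inserted. The edge $v_4v_5$ separates the vacant parts $X_2$ and $X_3$, and $k_1=k_2=2$. Take the left side as the home of colour $4$, and the right side as the home of colours $2$ and $3$. Inserting colour $4$ on the left gives it $X_1$ and displaces the guest $2$. On the right, neither $2$ nor $3$ can hold $X_3$, but Case~2 cuts that side afresh: colour $3$ receives $\{v_5\}$ and colour $2$ receives $\{v_6,v_7,v_8\}$. The part $X_2$ is still vacant and can now be given to colour $1$.
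\end{example}

\section{An open problem}\label{sec:open}

The choice of a candidate with fewest guests can be replaced by repeating the displacement step, so the proof describes a recursive procedure for finding a rainbow partition. One insertion may, however, call for many insertions into subtrees, and we have no polynomial bound on their total number.

\begin{problem}
Can the placement in Lemma~\ref{lem:insert} be found in time polynomial in $|V(T)|$ and $k$?
\end{problem}

A positive answer would give the polynomial-time algorithm for rainbow partitions asked for in~\cite[Section~9]{ABBGLR}.

\end{document}
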